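\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\mom}{\mathfrak{m}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\begin{center}
\textbf{\Large Sharp stability for point sources of elliptic equations\\[2mm]
without a separation condition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Finitely many point sources of an elliptic equation are determined by the field they produce on the boundary. The standard stability estimates for this problem degenerate when sources collide or their strengths tend to zero. We determine the stability that remains in these cases. For any second-order equation in divergence form with Lipschitz leading coefficients and a bounded potential, in any dimension $d\geq 2$, a source with at most $N$ atoms is recovered with H\"older exponent $1/(2N-1)$ in a transportation distance. Finitely many measurements on any open piece of the boundary suffice. The same exponent holds for current dipoles in a $C^{1,1}$ conductivity. It is optimal whenever the coefficients are smooth near one interior point of the source region, and we also find the optimal exponents near each fixed source. The proof shows that $m$ colliding sources act as a multipole of order at most $m-1$, whatever cancellations the equation permits. As a consequence, Uzkov's limit $N^2$ for the directivity of a vanishingly small linear antenna array holds for vanishingly small arrays of every shape.
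\end{abstract}

\section{Introduction}

A general source term in an elliptic equation cannot be recovered from boundary measurements, because many sources produce no field outside their support \cite{Isakov}. Uniqueness is usually restored by assuming that the source consists of finitely many monopoles or dipoles. This is a standard model in gravimetry, in acoustics, and in the localization of brain activity \cite{Hamalainen}. When the number of sources is known, their strengths are bounded below and their positions are well separated, the model is regular, and errors in the data produce proportional errors in the parameters.

These conditions cannot be checked before the sources have been found, and they fail when more sources are fitted than are present. The stability estimates of Vessella \cite{Vessella}, of El Badia and El Hajj \cite{EH12,EH13}, and of Bao, Liu and Triki \cite{BLT} have constants that depend on a lower bound for the separation, for the strengths, or for both. This leaves open the question of how stable the problem is over \emph{all} configurations of at most $N$ sources. To our knowledge, no such estimate has been available for equations with variable coefficients.

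The corresponding question is well understood in two neighboring subjects. In Fourier super-resolution on the line the governing power is $2N-1$ \cite{Donoho,DN,BGY}. Heinrich and Kahn \cite{HK} found the same power for finite mixtures of distributions; see also \cite{WY}. These results rely on the data controlling all low-order moments of the unknown measure. In the mixture literature this hypothesis is called strong identifiability \cite{Chen}.

Strong identifiability always fails in a source problem, since the data pair the source only with solutions of a differential equation. Such a failure can be costly. For Gaussian location-scale mixtures, whose kernel solves the heat equation, it leads to much slower estimation rates \cite{HN16}. We show that an elliptic equation causes no loss in the worst-case exponent.

\subsection{Main results}

Let $L=-\dv(A\nabla)+q$ on a bounded domain, with $A$ Lipschitz and $q$ bounded. Write $\Lambda G$ for the flux that a source $G$ produces on a given open piece of the boundary, and $W$ for the bounded Lipschitz norm. Theorem~\ref{thm:global} states that
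\begin{equation}\label{eq:main}
W(G-G')\leq C\,\|\Lambda G-\Lambda G'\|^{1/(2N-1)}
\end{equation}
for all sources $G,G'$ with at most $N$ atoms in a fixed compact set and bounded total strength. The strengths may be complex and arbitrarily small, and the atoms may be arbitrarily close. The estimate also holds for dipoles when $q=0$ and $A\in C^{1,1}$.

The exponent improves near a fixed source $G_0$ with $N_0$ atoms. By Theorem~\ref{thm:local}, it becomes $1/(2(N-N_0)+1)$ when $G$ and $G'$ are both close to $G_0$, and $1/(N-N_0+1)$ when $G'=G_0$. Theorem~\ref{thm:sharp} shows that all three exponents are optimal.

\subsection{Techniques}

For the Laplacian, every polynomial in $x_1+ix_2$ is a solution. El Badia and Ha-Duong \cite{ED} used this fact to reduce source recovery to a moment problem in one complex variable, and for the Laplacian one could approach \eqref{eq:main} through that reduction. A general operator has no such algebra of solutions. Freezing the coefficients is not enough either. The field of a tight cluster is a high power of its diameter, and so is far smaller than the error made by freezing. With our assumptions the solutions need not even be twice differentiable.

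We therefore work one scale at a time. The atoms are organized into a tree of clusters, as in \cite{HK}. Ho and Nguyen \cite{HN19} use the differential equation of a kernel to reduce its Taylor expansion to linearly independent terms. We need a reduction of this kind for rough coefficients, and obtain it from Bers's theory of the local behavior of solutions \cite{Bers}. It gives each cluster a finite list of moments, defined by testing against exact solutions. The main step shows that the moments of a cluster dominate those of its subclusters. That step involves a single scale, so the coefficients can be frozen, and it reduces to Hermite interpolation by harmonic polynomials.

\subsection{Implications}

Under measurement noise of size $\varepsilon$, the minimax error for recovering $N$ sources has order $\varepsilon^{1/(2N-1)}$ (Corollary~\ref{cor:minimax}).

A second consequence concerns antennas. Uzkov \cite{Uzkov} showed that the best directivity of $N$ equally spaced isotropic radiators on a line tends to $N^2$ as the spacing tends to zero; see also \cite{Altshuler}. Planar and spatial arrays admit cancellations that a line does not. Theorem~\ref{thm:antenna} shows that in the limit of small size none of them exceeds $N^2$.

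\medskip
Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:general} develops the analysis of colliding sources and states the stability theorems. Section~\ref{sec:antenna} treats antenna arrays, and Section~\ref{sec:discussion} discusses the limits of the results. The longer proofs are in the Appendix.

\paragraph{Notation} $B(x,r)$ is an open ball, and $\|u\|_E=\sup_E|u|$. For a polynomial $h$ we put $\|h\|=\|h\|_{B(0,1)}$. The product $a\cdot b$ on $\C^d$ is bilinear. Constants $c,C>0$ may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sources, data and distances}

\paragraph{The equation} Let $\Omega\subset\R^d$, $d\geq2$, be a bounded connected Lipschitz domain. Let $\Gamma\subset\partial\Omega$ be nonempty and relatively open, and let $\Theta\subset\Omega$ be compact. In
\[
L=-\dv(A\nabla)+q,
\]
the matrix $A$ is real, symmetric, uniformly positive definite and Lipschitz on $\overline\Omega$, and $q\in L^\infty(\Omega)$ is real. We assume that $0$ is not a Dirichlet eigenvalue. A \emph{solution} on an open set is a complex-valued weak solution of $Lu=0$ there. Solutions satisfy interior $W^{2,P}$ estimates for every finite $P$, and hence interior $C^1$ estimates \cite[Chapters 8 and 9]{GT}.

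\paragraph{Sources} We treat monopoles ($\kappa=0$) and dipoles ($\kappa=1$) together. \emph{When $\kappa=1$ we assume in addition that $q=0$ and $A\in C^{1,1}$.} Solutions then satisfy interior $C^2$ estimates \cite[Chapter 6]{GT}. A source is a finite sum $G=\sum_j a_j\delta_{x_j}$ with distinct atoms $x_j\in\Theta$ and nonzero strengths $a_j$. The strengths lie in $\C$ if $\kappa=0$ and in $\C^d$ if $\kappa=1$. We put
\[
\langle G,v\rangle=\sum_j a_j\cdot\nabla^\kappa v(x_j),\qquad |G|=\sum_j|a_j| .
\]
Fix $\beta>0$, and let $\Ocal_N$ be the set of sources with at most $N$ atoms and $|G|\leq\beta$.

\paragraph{Data} The field $u_G$ vanishes on $\partial\Omega$ and satisfies $Lu_G=G$ if $\kappa=0$, and $Lu_G=-\dv G$ if $\kappa=1$. We observe the flux $\Lambda G=-A\nabla u_G\cdot\nu$ on $\Gamma$, where $\nu$ is the outer normal.

Let $\widetilde H^{1/2}(\Gamma)$ be the closure in $H^{1/2}(\partial\Omega)$ of the functions supported in $\Gamma$. For $g$ in this space, let $v_g$ be the solution on $\Omega$ with boundary values $g$. Green's formula gives
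\begin{equation}\label{eq:green}
(\Lambda G)(g)=\langle G,v_g\rangle ,
\end{equation}
and this may be taken as the definition of $\Lambda G$. We write $\|\Lambda G\|$ for its norm in the dual space $H^{-1/2}(\Gamma)$. We also fix a dense sequence $g_1,g_2,\dots$ in $\widetilde H^{1/2}(\Gamma)$ and put
\[
\|\Lambda G\|_J=\max_{l\leq J}|(\Lambda G)(g_l)| .
\]
Clearly $\|\Lambda G\|_J\leq C_J\|\Lambda G\|$.

The boundary enters the proofs only through the continuity of $g\mapsto v_g$ and the following form of the Runge property \cite{Lax}.

\begin{lemma}\label{lem:runge}
Let $U$ be a finite union of open balls whose closures are disjoint and lie in $\Omega$. Every solution on $U$ can be approximated, uniformly on compact subsets of $U$, by the functions $v_{g_l}$.
\end{lemma}

\paragraph{Transportation distance} When atoms collide, individual positions and strengths are no longer stable quantities. As in the theory of mixtures \cite{Nguyen}, we compare sources as measures. Define
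\[
W(G)=\sup\Big\{\Big|\sum_j a_j\phi(x_j)\Big| \;:\; \phi:\R^d\to[-1,1],\ \operatorname{Lip}\phi\leq1\Big\}.
\]
For probability measures on $\Theta$, $W(G-G')$ is equivalent to the Wasserstein distance $W_1(G,G')$.

\subsection{Cancellations caused by the equation}

\begin{example}\label{ex:stencil}
Let $L=-\Delta$ in the plane, and let
\[
H_s=\delta_{(s,0)}+\delta_{(-s,0)}+\delta_{(0,s)}+\delta_{(0,-s)}-4\delta_0 .
\]
This source has second moments of size $s^2$, but $\langle H_s,v\rangle=O(s^4)$ for harmonic $v$. So the data do not control the ordinary moments. For $L=-\Delta+q$ with constant $q$, the same cancellation occurs for $H_s-qs^2\delta_0$. Which sources are nearly invisible therefore depends on the lower-order terms of $L$.
\end{example}

\begin{example}\label{ex:heat}
Let $(x_j,w_j)$, $1\leq j\leq m$, be the Gauss quadrature rule for the standard normal law, with $m\geq2$. Every smooth solution of $v_t=v_{xx}/2$ satisfies
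\[
\sum_j w_j\,v(sx_j,0)-v(0,s^2)=O(s^{2m}).
\]
Here $m+1$ atoms, with $W$ of order $s$, cancel to order $2m$. We shall see that for an elliptic equation they can cancel only to order $m$.
\end{example}

\section{The structure of colliding sources}\label{sec:general}

\subsection{Beyond Taylor expansion}

For $x\in\Theta$, let $\Hcal_x^j$ be the space of complex homogeneous polynomials $h(z)$ of degree $j$ that satisfy $\sum_{k,l}A_{kl}(x)\partial_k\partial_lh=0$. We call sums of such polynomials \emph{$x$-harmonic}. They are ordinary harmonic polynomials in $A(x)^{-1/2}z$, so these spaces vary continuously with $x$.

The next lemma replaces monomials by exact solutions. It is a uniform version of results of Bers \cite{Bers}; see also \cite{Han}. A proof is included in the Appendix.

\begin{lemma}\label{lem:bers}
Fix an integer $p\geq0$. There are $r_0\in(0,1]$ and $C$ such that the following hold for all $x\in\Theta$.
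\begin{itemize}
\item[(i)] There is a linear map $V_x$ from $x$-harmonic polynomials of degree at most $p$ to solutions on $B(x,r_0)$ such that
\[
|V_xh(x+z)-h(z)|\leq C\|h\|\,|z|^{j+1/2}\qquad(h\in\Hcal^j_x,\ |z|<r_0).
\]
If $q=0$, then $V_x1=1$.
\item[(ii)] Let $u$ be a bounded solution on $B(x,r)$, where $r\leq r_0$. There are $T^j_xu\in\Hcal_x^j$, $0\leq j\leq p$, with $\|T_x^ju\|\leq Cr^{-j}\|u\|_{B(x,r)}$ and
\[
\Big|u(x+z)-\sum_{j\leq l}V_xT^j_xu\,(x+z)\Big|\leq C\Big(\frac{|z|}{r}\Big)^{l+1/2}\|u\|_{B(x,r)}\qquad(l\leq p,\ |z|<r).
\]
\end{itemize}
Part (ii) holds, after decreasing $r_0$, for every family $V_x$ that satisfies (i).
\end{lemma}

By (i), a sum $\sum_{j\leq l}V_xh_j$ with $h_j\in\Hcal^j_x$ is $O(|z|^{l+1/2})$ only if every $h_j$ vanishes. Hence $T^j_xu$ is unique, is linear in $u$, and depends only on the germ of $u$ at $x$. Also, $T^j_xV_xh$ is the part of $h$ of degree $j$.

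The second ingredient is algebraic. It says that harmonic polynomials can perform Hermite interpolation with the same degree as polynomials in one variable.

\begin{lemma}\label{lem:hermite}
Fix $y\in\Theta$, distinct points $z_1,\dots,z_k\in\R^d$, and positive integers $m_1,\dots,m_k$ with sum $m$. Let $h_{ij}\in\Hcal^j_y$ be given for $1\leq i\leq k$ and $\kappa\leq j<\kappa+m_i$. Then there is
\[
P\in\Hcal_y^{\kappa}\oplus\dots\oplus\Hcal_y^{\kappa+m-1}
\]
such that, for all these $i$ and $j$, the part of degree $j$ of $z\mapsto P(z_i+z)$ is $h_{ij}$.
\end{lemma}

\subsection{Clusters and their moments}

Consider sources $H_n=\sum_{j=1}^{I}a_{j,n}\delta_{x_{j,n}}$ with a fixed number $I$ of atoms. We apply Lemma~\ref{lem:bers} with $p=\kappa+I-1$, and we usually omit the index $n$. After passing to a subsequence, every atom converges, and every ratio of two distances between distinct atoms converges in $[0,\infty]$.

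\begin{definition}
A \emph{root cluster} is a maximal set of indices whose atoms have the same limit. For a cluster $S$, let $s_S$ be the diameter of its set of atoms. If $\#S\geq2$, the \emph{children} of $S$ are the classes of the equivalence relation $|x_i-x_j|=o(s_S)$ on $S$. There are at least two children, and they are again called clusters.
\end{definition}

In each cluster $S$ we fix one index and call its atom $x_S$. We write $H_S=\sum_{j\in S}a_j\delta_{x_j}$.

\begin{definition}
Let $S$ be a cluster with $m$ elements. Its \emph{moment size at scale} $r>0$ is
\[
\mom_S(r)=\max_{\kappa\leq j<\kappa+m}\;r^{\kappa-j}\max\big\{|\langle H_S,V_{x_S}h\rangle|:\ h\in\Hcal^j_{x_S},\ \|h\|=1\big\}.
\]
For a solution $u$ near $x_S$, put $\Pi_Su=\sum_{\kappa\leq j<\kappa+m}V_{x_S}T^j_{x_S}u$.
\end{definition}

The definition and Lemma~\ref{lem:bers}(ii) give
\begin{gather}
\mom_S(r)\leq\mom_S(s)\leq(r/s)^{m-1}\,\mom_S(r)\qquad(0<s\leq r),\label{eq:scale}\\
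|\langle H_S,\Pi_Su\rangle|\leq Cr^{-\kappa}\,\mom_S(r)\,\|u\|_{B(x_S,r)}\qquad(0<r\leq r_0).\label{eq:jet}
\end{gather}

The next proposition is the core of the paper. Part (a) says that the moments of the first $m$ degrees account for the action of a cluster of $m$ atoms, up to a small \emph{relative} error. Part (b) says that the children of a cluster cannot cancel one another in all of these moments.

\begin{proposition}\label{prop:cluster}
Along a subsequence, the following hold for every cluster $S$, with $C$ independent of $n$.
\begin{itemize}
\item[(a)] If $2s_S<r\leq r_0$ and $u$ is a bounded solution on $B(x_S,r)$, then
\[
|\langle H_S,u-\Pi_Su\rangle|\leq C\,(s_S/r)^{1/2}\,r^{-\kappa}\,\mom_S(r)\,\|u\|_{B(x_S,r)}.
\]
\item[(b)] If $S'$ is a child of $S$, then $\mom_{S'}(s_S)\leq C\,\mom_S(s_S)$.
\end{itemize}
\end{proposition}

The Runge property bounds the moments of the root clusters by the data, and part (b) carries the bound down the tree. The result is a stability estimate along sequences.

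\begin{proposition}\label{prop:sequence}
Suppose that $|H_n|$ is bounded and that every root cluster has at most $M$ elements, where $M\geq2$. Then there are $J$ and $C$ such that, along a subsequence,
\[
W(H_n)^{M-1}\leq C\,\|\Lambda H_n\|_J .
\]
\end{proposition}

\subsection{Stability estimates}

\begin{theorem}\label{thm:global}
For every $N\geq1$ there are $J$, $C$ and $C'$ such that, for all $G,G'\in\Ocal_N$,
\[
W(G-G')^{2N-1}\leq C\,\|\Lambda G-\Lambda G'\|_J\leq C'\,\|\Lambda G-\Lambda G'\| .
\]
\end{theorem}

\begin{proof}
Suppose the first inequality fails for all $J$ and $C$. Then there are $H_n=G_n-G_n'$, with $G_n,G_n'\in\Ocal_N$, such that $W(H_n)^{2N-1}>n\|\Lambda H_n\|_n$. Along a subsequence, $H_n$ has a fixed number of atoms, which is at most $2N$. This contradicts Proposition~\ref{prop:sequence} with $M=2N$.
\end{proof}

\begin{theorem}\label{thm:local}
Let $G_0\in\Ocal_N$ have exactly $N_0\geq1$ atoms. There are $\eta>0$ and $C$, depending on $G_0$, with the following properties.
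\begin{itemize}
\item[(a)] If $G,G'\in\Ocal_N$ satisfy $W(G-G_0)\leq\eta$ and $W(G'-G_0)\leq\eta$, then
\[
W(G-G')^{2(N-N_0)+1}\leq C\,\|\Lambda G-\Lambda G'\| .
\]
\item[(b)] Every $G\in\Ocal_N$ satisfies $W(G-G_0)^{N-N_0+1}\leq C\,\|\Lambda G-\Lambda G_0\|$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $G_n\in\Ocal_N$ have a fixed number of atoms, that these atoms converge, and that $W(G_n-G_0)\to0$. Testing with bump functions shows that each atom of $G_0$ is the limit of an atom of $G_n$. Hence at most $N-N_0+1$ atoms of $G_n$ share a limit.

If (a) fails, there are $G_n,G_n'$ tending to $G_0$ that violate it with $C=n$. After passing to a subsequence, this contradicts Proposition~\ref{prop:sequence} for $G_n-G_n'$ with $M=2(N-N_0+1)$.

If $G_n$ violates (b) with $C=n$, then $\|\Lambda G_n-\Lambda G_0\|\to0$. So $W(G_n-G_0)\to0$ by Theorem~\ref{thm:global}. This contradicts Proposition~\ref{prop:sequence} for $G_n-G_0$ with $M=N-N_0+2$.
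\end{proof}

Finite differences along a line show that these powers are the right ones.

\begin{theorem}\label{thm:sharp}
Suppose that $A$ and $q$ are $C^\infty$ near an interior point $x_0$ of $\Theta$. Then the power of $W$ in Theorem~\ref{thm:global} cannot be lowered. If $x_0$ is an atom of $G_0$, the same holds for Theorem~\ref{thm:local}(a). If also $\beta\geq2^N|G_0|$, it holds for Theorem~\ref{thm:local}(b).
\end{theorem}

\begin{proof}
Fix a unit vector $e$ and a nonzero strength $a$, and put
\[
D_s^r=\sum_{j=0}^r(-1)^j\binom rj\delta_{x_0+jse}.
\]
Interior estimates near $x_0$ and \eqref{eq:green} give $\|\Lambda(aD_s^r)\|\leq Cs^r$ for small $s$. The test function $(s-|x-x_0|)_+$ gives $W(aD_s^r)\geq|a|s$.

For $r=2k-1$, the measure $2^{1-r}D^r_s$ is the difference of two probability measures $\mu_s$ and $\mu_s'$, each with $k$ atoms. For Theorem~\ref{thm:global}, take $k=N$ and the sources $a\mu_s$ and $a\mu_s'$ with $|a|=\beta$. For Theorem~\ref{thm:local}(a), take $k=N-N_0+1$ and replace the term $a\delta_{x_0}$ of $G_0$ by $a\mu_s$ and by $a\mu_s'$. For Theorem~\ref{thm:local}(b), take $G=G_0-aD_s^{N-N_0+1}$. This source has $N$ atoms, and $|G|\leq 2^N|G_0|$.
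\end{proof}

The first pair of sources is positive when $a>0$. So for monopoles, positivity does not improve the exponent in \eqref{eq:main}.

\begin{corollary}\label{cor:minimax}
Let $J$ be as in Theorem~\ref{thm:global}. Suppose we observe $Y_l=(\Lambda G)(g_l)+\varepsilon\xi_l$ for $l\leq J$, where the $\xi_l$ are independent standard complex normal variables. Then
\[
\inf_{\widehat G}\sup_{G\in\Ocal_N}E\,W(\widehat G-G)\leq C\varepsilon^{1/(2N-1)} .
\]
Under the smoothness assumption of Theorem~\ref{thm:sharp}, the left side is at least $c\,\varepsilon^{1/(2N-1)}$ for small $\varepsilon$.
\end{corollary}

\begin{proof}
Choose $\widehat G$ from a countable dense subset of $\Ocal_N$ so as to minimize $\max_l|Y_l-(\Lambda\widehat G)(g_l)|$ to within $\varepsilon$. Then $\|\Lambda\widehat G-\Lambda G\|_J\leq\varepsilon(1+2\max_l|\xi_l|)$, and Theorem~\ref{thm:global} gives the upper bound.

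For the lower bound, take $a\mu_s$ and $a\mu'_s$ as above with $s^{2N-1}=\varepsilon$. The two laws of $(Y_l)$ have bounded Kullback--Leibler divergence, while the two sources are at distance at least $cs$. Le Cam's two-point inequality finishes the proof.
\end{proof}

\section{Small antenna arrays}\label{sec:antenna}

Take the wavenumber to be $1$. Isotropic radiators at distinct points $x_j\in\R^3$, driven with nonzero amplitudes $a_j\in\C$, have far field and directivity
\[
f(\omega)=\sum_j a_je^{i\omega\cdot x_j}\quad(\omega\in S^2),\qquad \mathcal D(f)=\frac{\max_\omega|f(\omega)|^2}{\|f\|_2^2}.
\]
The $L^2$ norm is taken with respect to the uniform probability measure $d\omega$ on the sphere. Let $\mathcal D_N(s)$ be the supremum of $\mathcal D(f)$ over all arrays with at most $N$ radiators and diameter at most $s$, and over all amplitudes.

\begin{theorem}\label{thm:antenna}
For every $N\geq1$, $\ \lim_{s\to0}\mathcal D_N(s)=N^2$.
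\end{theorem}

\begin{proof}
The spherical harmonics of degree less than $N$ span a rotation-invariant space of dimension $N^2$. Every $F$ in this space satisfies $|F(e)|\leq N\|F\|_2$ at each $e\in S^2$. Equality holds for the reproducing kernel, which has the form $Q(\omega\cdot e)$ for a polynomial $Q$ of degree $N-1$. The function $Q\big((e^{it\omega\cdot e}-1)/(it)\big)$ is the far field of a linear array with at most $N$ radiators, and it tends uniformly to $Q(\omega\cdot e)$ as $t\to0$. This gives Uzkov's lower bound $\mathcal D_N(s)\geq N^2$.

For the upper bound, take any sequence of arrays $H_n$ with diameters $s_n\to0$. We may assume that each has exactly $m\leq N$ radiators, one of them at the origin. We apply Section~\ref{sec:general} to $L=-\Delta-1$ on the unit ball, with $\kappa=0$. There is one root cluster $S$, and we take $x_S=0$. In Lemma~\ref{lem:bers}(i) we choose
\[
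V_xh(x+z)=(2l+1)!!\,|z|^{-l}\,j_l(|z|)\,h(z)\qquad(h\in\Hcal^l_x),
\]
where $j_l$ is the spherical Bessel function.

By the Funk--Hecke formula, $\langle H_n,V_0h\rangle$ is a constant multiple of $\int fh\,d\omega$. Hence $\mom_S(r_0)\leq C\|f\|_2$. For $u(z)=e^{i\omega\cdot z}$, the function $\Pi_Su$ consists of the terms with $l<m$ in the expansion of $u$ into spherical waves, because the remaining terms sum to $O(|z|^m)$. Thus $\langle H_n,\Pi_Su\rangle=F(\omega)$, where $F$ is the orthogonal projection of $f$ onto the harmonics of degree less than $m$. Along a subsequence, Proposition~\ref{prop:cluster}(a) now gives
\[
|f(\omega)|\leq|F(\omega)|+Cs_n^{1/2}\|f\|_2\leq(N+Cs_n^{1/2})\|f\|_2
\]
uniformly in $\omega$. Since the sequence of arrays was arbitrary, $\limsup_{s\to0}\mathcal D_N(s)\leq N^2$.
\end{proof}

\section{Discussion and concluding remarks}\label{sec:discussion}

An elliptic equation hides most of the moments of a source. Nevertheless, the worst-case stability for $N$ point sources has the same exponent as a one-dimensional moment problem. The reason is that the complex characteristic directions of an elliptic operator separate the points of $\R^d$. For the heat equation in Example~\ref{ex:heat} they do not. Three questions remain.

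\begin{itemize}
\item[(1)] The constants and the number $J$ of measurements come from compactness arguments. We do not know how they grow with $N$.

\item[(2)] The example for Theorem~\ref{thm:local}(b) uses strengths of both signs. We have not determined the optimal exponent in that statement for positive sources.

\item[(3)] Theorem~\ref{thm:antenna} concerns only the limit of small size. It does not decide whether $\mathcal D(f)\leq N^2$ for spatial arrays of every diameter.
\end{itemize}

\appendix
\section{Appendix: Proofs}

\subsection{Proofs of the propositions in Section~\ref{sec:general}}

In these two proofs we pass to subsequences finitely many times, and we discard finitely many $n$ without comment. Constants may depend on the sequence but not on $n$.

\paragraph{PROOF OF PROPOSITION~\ref{prop:cluster}}
We first record a continuity property of the maps $T^j_x$. Let $x_n\to y$ and $s_n\to0$, and let $u_n$ be a solution on $B(x_n,s_n)$. Suppose that $u_n(x_n+s_nz)\to Q(z)$ uniformly on $|z|<1$, where $Q=\sum_{j\leq p}Q_j$ with $Q_j\in\Hcal_y^j$. Then
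\begin{equation}\label{eq:cont}
s_n^j\,T^j_{x_n}u_n\to Q_j\qquad(0\leq j\leq p).
\end{equation}
Indeed, choose $Q_j^n\in\Hcal^j_{x_n}$ tending to $Q_j$. By Lemma~\ref{lem:bers}(i), the solution $u_n-\sum_js_n^{-j}V_{x_n}Q_j^n$ tends to zero uniformly on $B(x_n,s_n)$. Applying the bound on $T^j_{x_n}$ from Lemma~\ref{lem:bers}(ii) to this solution gives \eqref{eq:cont}.

We now argue by induction on $m=\#S$. For a solution $u$ near $x_S$, put
\[
R=u-\sum_{j<\kappa+m}V_{x_S}T^j_{x_S}u .
\]
If $\kappa=0$, then $R=u-\Pi_Su$. If $\kappa=1$, these two functions differ by a constant. In both cases $\langle H_S,u-\Pi_Su\rangle=\langle H_S,R\rangle$.

If $m=1$, then $R=O(|x-x_S|^{\kappa+1/2})$, so $\nabla^\kappa R(x_S)=0$. This proves (a), and (b) is vacuous.

Now let $m\geq2$. Put $s=s_S$ and $y=\lim x_S$. Let $S_1,\dots,S_k$ be the children of $S$, with sizes $m_1,\dots,m_k$. We may assume that $(x_{S_i}-x_S)/s\to z_i$ for each $i$. The points $z_i$ are distinct, and $B(x_{S_i},s)\subset B(x_S,2s)$. Put
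\[
\tau=\max_i\mom_{S_i}(s).
\]
Since $s_{S_i}=o(s)$, part (a) applies to each child with $r=s$. It gives, for every bounded solution $w$ on $B(x_S,2s)$,
\begin{equation}\label{eq:children}
\Big|\langle H_S,w\rangle-\sum_i\langle H_{S_i},\Pi_{S_i}w\rangle\Big|\leq o(1)\,s^{-\kappa}\tau\,\|w\|_{B(x_S,2s)} ,
\end{equation}
where $o(1)$ does not depend on $w$. Together with \eqref{eq:jet}, this yields
\begin{equation}\label{eq:upper}
|\langle H_S,w\rangle|\leq Cs^{-\kappa}\tau\,\|w\|_{B(x_S,2s)} .
\end{equation}

\paragraph{Step 1: Proof of (b)}
We may assume that $\tau$ is attained by the same child, say $S_1$, and the same degree $j$ for every $n$. Thus
\[
\tau=s^{\kappa-j}\,|\langle H_{S_1},V_{x_{S_1}}h^n\rangle|,\qquad h^n\in\Hcal^j_{x_{S_1}},\quad\|h^n\|=1 .
\]
We may also assume that $h^n\to h\in\Hcal^j_y$.

Let $P$ be given by Lemma~\ref{lem:hermite} with $h_{1j}=h$ and all other data equal to zero. Write $P=\sum_{\kappa\leq l<\kappa+m}P_l$ in homogeneous parts. Choose $P_l^n\in\Hcal^l_{x_S}$ tending to $P_l$, and set
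\[
w_n=\sum_{\kappa\leq l<\kappa+m}s^{-l}\,V_{x_S}P^n_l .
\]
By the definition of $\mom_S$,
\begin{equation}\label{eq:test}
|\langle H_S,w_n\rangle|\leq Cs^{-\kappa}\,\mom_S(s).
\end{equation}

By Lemma~\ref{lem:bers}(i), $w_n(x_S+sz)\to P(z)$ uniformly on $|z|<2$. Hence $w_n(x_{S_i}+sz)\to P(z_i+z)$ uniformly on $|z|<1$. By \eqref{eq:cont} and the choice of $P$,
\[
s^jT^j_{x_{S_1}}w_n-h^n\to0,\qquad s^lT^l_{x_{S_i}}w_n\to0\quad\text{for }(i,l)\neq(1,j),\ \ \kappa\leq l<\kappa+m_i .
\]
For $h'\in\Hcal^l_{x_{S_i}}$ with $\kappa\leq l<\kappa+m_i$, the definition of $\tau$ gives
\[
s^{-l}\,|\langle H_{S_i},V_{x_{S_i}}h'\rangle|\leq s^{-\kappa}\tau\,\|h'\| .
\]
Inserting the last two displays into \eqref{eq:children}, we obtain
\[
\big|\langle H_S,w_n\rangle-s^{-j}\langle H_{S_1},V_{x_{S_1}}h^n\rangle\big|\leq o(1)\,s^{-\kappa}\tau .
\]
Therefore $|\langle H_S,w_n\rangle|\geq s^{-\kappa}\tau/2$. Comparison with \eqref{eq:test} gives $\tau\leq C\,\mom_S(s)$, which is (b).

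\paragraph{Step 2: Proof of (a)}
By Lemma~\ref{lem:bers}(ii),
\[
\|R\|_{B(x_S,2s)}\leq C(s/r)^{\kappa+m-1/2}\,\|u\|_{B(x_S,r)} .
\]
By Step 1 and \eqref{eq:scale}, $\tau\leq C(r/s)^{m-1}\mom_S(r)$. Now \eqref{eq:upper} with $w=R$ gives
\[
|\langle H_S,R\rangle|\leq Cs^{-\kappa}\,(r/s)^{m-1}\,(s/r)^{\kappa+m-1/2}\,\mom_S(r)\,\|u\|_{B(x_S,r)} .
\]
The powers combine to $(s/r)^{1/2}r^{-\kappa}$. This proves (a) and completes the induction. \hfill$\square$

\paragraph{PROOF OF PROPOSITION~\ref{prop:sequence}}
We pass to the subsequence given by Proposition~\ref{prop:cluster}.

\paragraph{Step 1: The root clusters}
Let $S_1,\dots,S_k$ be the root clusters, with limits $y_1,\dots,y_k$. Fix $r\leq r_0/5$ so small that the balls $B(y_i,4r)$ have disjoint closures in $\Omega$. Put $\tau=\max_i\mom_{S_i}(r)$. By Proposition~\ref{prop:cluster}(a) and \eqref{eq:jet}, there is $C_1$ such that
\begin{equation}\label{eq:root}
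|\langle H_{S_i},u\rangle|\leq C_1\tau\,\|u\|_{B(y_i,2r)}
\end{equation}
for all bounded solutions $u$ on $B(y_i,2r)$.

As before, we may assume that $\tau=r^{\kappa-j}|\langle H_{S_1},V_{x_{S_1}}h^n\rangle|$ with $j$ fixed and $\|h^n\|=1$. The solutions $V_{x_{S_1}}h^n$ are uniformly bounded on $B(x_{S_1},r_0)$. By interior estimates, we may assume that they converge uniformly on $B(y_1,4r)$ to a solution $w$. Extend $w$ by zero to the other balls $B(y_i,4r)$.

Put $\eta=r^{j-\kappa}/(4kC_1)$. Lemma~\ref{lem:runge} gives an index $J$ such that $|v_{g_J}-w|\leq\eta$ on every $B(y_i,2r)$. Apply \eqref{eq:root} to $v_{g_J}-V_{x_{S_1}}h^n$ for $i=1$, and to $v_{g_J}$ for $i>1$. For large $n$ this gives
\[
|\langle H_n,v_{g_J}\rangle|\geq r^{j-\kappa}\tau-2kC_1\eta\,\tau=\tfrac12r^{j-\kappa}\tau .
\]
Write $\delta=\|\Lambda H_n\|_J$. By \eqref{eq:green} and \eqref{eq:scale}, every root cluster satisfies $\mom_S(1)\leq\tau\leq C\delta$.

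\paragraph{Step 2: Descent through the tree}
Put $t_S=1$ if $S$ is a root cluster. Otherwise let $t_S$ be the diameter of the parent of $S$, so that $t_S\leq 1$ for large $n$. We claim that every cluster satisfies
\begin{equation}\label{eq:descent}
\mom_S(t_S)\leq C\,t_S^{-(M-1)}\,\delta .
\end{equation}
For root clusters this is Step 1. If it holds for $S$ and $S'$ is a child of $S$, then Proposition~\ref{prop:cluster}(b) and \eqref{eq:scale} give
\[
\mom_{S'}(s_S)\leq C\,\mom_S(s_S)\leq C\,(t_S/s_S)^{M-1}\,\mom_S(t_S)\leq C\,s_S^{-(M-1)}\,\delta .
\]
Since $t_{S'}=s_S$, the claim follows.

\paragraph{Step 3: From moments to the transportation distance}
Put
\[
b_S=\Big|\sum_{j\in S}a_j\Big|,\qquad F_S=\sum_{S'\subsetneq S}t_{S'}b_{S'},
\]
where the second sum runs over clusters. A child $S'$ of $S$ satisfies $|x_{S'}-x_S|\leq t_{S'}$. Telescoping along the tree therefore gives, for every Lipschitz function $\phi$,
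\begin{equation}\label{eq:telescope}
\Big|\sum_{j\in S}a_j\big(\phi(x_j)-\phi(x_S)\big)\Big|\leq(\operatorname{Lip}\phi)\,F_S .
\end{equation}
Applying this to the root clusters gives
\begin{equation}\label{eq:W}
W(H_n)\leq\sum_St_Sb_S ,
\end{equation}
where the sum runs over all clusters.

Take $h=1$ if $\kappa=0$, and let $h$ run over the coordinate functions if $\kappa=1$. By interior estimates, $\nabla^\kappa V_{x_S}h$ has a bounded Lipschitz constant on $B(x_S,r_0/2)$. By Lemma~\ref{lem:bers}(i), its value at $x_S$ is $\nabla^\kappa h$. Applying \eqref{eq:telescope} to its components, we get
\[
b_S\leq C\,\mom_S(t_S)+CF_S .
\]
Also $b_S\leq|H_n|\leq C$. Combining these two bounds with \eqref{eq:descent},
\[
t_Sb_S\leq C\,t_S\min\big\{1,\;t_S^{-(M-1)}\delta\big\}+CF_S\leq C\,\delta^{1/(M-1)}+CF_S .
\]
The last step uses $\min\{1,x\}\leq x^{1/(M-1)}$, which holds because $M\geq2$.

For singletons $F_S=0$. Induction on $\#S$ now gives $t_Sb_S\leq C\delta^{1/(M-1)}$ for every cluster. By \eqref{eq:W}, $W(H_n)\leq C\delta^{1/(M-1)}$. \hfill$\square$

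\subsection{Auxiliary lemmas}

\paragraph{PROOF OF LEMMA~\ref{lem:runge}}
Let $w$ be a solution on $U$. Let $D$ be a union of slightly smaller concentric balls that contains the given compact set. By interior estimates and the continuity of $g\mapsto v_g$, it suffices to show that $w$ lies in the closure in $L^2(D)$ of $\{v_g:g\in\widetilde H^{1/2}(\Gamma)\}$.

Suppose that $\phi\in L^2(D)$ satisfies $\int_D\phi v_g=0$ for all $g$. Let $\psi\in H_0^1(\Omega)$ solve $L\psi=\phi1_D$. By Green's formula, the conormal derivative of $\psi$ vanishes on $\Gamma$.

We use uniqueness in the Cauchy problem \cite{ARRV}: for Lipschitz $A$ and bounded $q$, an $H^1$ solution on a connected open set that has zero Cauchy data on an open Lipschitz portion of the boundary vanishes identically. Since $d\geq2$, the set $\Omega\setminus\overline D$ is connected, so $\psi=0$ there. Thus $\psi$ has compact support in $U$, and
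\[
\int_D\phi w=\int_U\big(A\nabla\psi\cdot\nabla w+q\psi w\big)=0 .
\]
The Hahn--Banach theorem completes the proof. \hfill$\square$

\paragraph{PROOF OF LEMMA~\ref{lem:bers}}
(i) Write points near $x$ as $x+\rho A(x)^{1/2}z$ with $|z|<1$, where $\rho$ is small. The equation becomes
\[
\Delta v=Ev,\qquad Ev=\sum_{k,l}\alpha_{kl}\,\partial_k\partial_lv+b\cdot\nabla v+c_0v .
\]
Here $|\alpha_{kl}(z)|\leq C\rho|z|$ and $|b|+|c_0|\leq C\rho$, uniformly in $x\in\Theta$. Moreover $c_0=0$ if $q=0$.

Let $h$ be an ordinary harmonic polynomial, homogeneous of degree $j\leq p$. Put $l=\max\{j,1\}$ and $\gamma=l+1/2$. Define
\[
[f]_r=\Big(r^{-d}\int_{B(0,r)}|f|^d\Big)^{1/d},\qquad |w|_r=\sum_{i=0}^2r^i\,[\nabla^iw]_r ,
\]
and let $X$ and $Y$ be the Banach spaces of functions on the unit ball with norms
\[
\|w\|_X=\sup_{r\leq1}r^{-\gamma}|w|_r,\qquad\|f\|_Y=\sup_{r\leq1}r^{2-\gamma}[f]_r .
\]

We first construct a bounded right inverse $K:Y\to X$ of $\Delta$. For $f\in L^d$ supported in $\{1/2\leq|z|\leq1\}$, let $K_0f$ be the Newtonian potential of $f$ minus its Taylor polynomial of degree $l$ at the origin. This polynomial is harmonic, so $\Delta K_0f=f$. Moreover
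\[
|K_0f|_r\leq C\min\{r^{l+1},r^l\}\,\|f\|_{L^d}\qquad(r>0).
\]
For $r\leq1/4$ this follows from Taylor's theorem for harmonic functions. For larger $r$ it follows from the Calder\'on--Zygmund estimate and the explicit kernel, since $l\geq1$.

For general $f\in Y$, put $f_k(z)=f(2^{-k}z)1_{\{1/2<|z|\leq1\}}$ and
\[
Kf(z)=\sum_{k\geq0}2^{-2k}(K_0f_k)(2^kz).
\]
We have $2^{-2k}\|f_k\|_{L^d}\leq C2^{-k\gamma}\|f\|_Y$. Since $l<\gamma<l+1$,
\[
|Kf|_r\leq C\|f\|_Y\sum_{k\geq0}2^{-k\gamma}\min\big\{(2^kr)^{l+1},(2^kr)^l\big\}\leq Cr^\gamma\|f\|_Y .
\]
So $K$ is bounded, and $\Delta Kf=f$ on the unit ball.

The bounds on the coefficients give $\|Ew\|_Y\leq C\rho\|w\|_X$. They also give $|Eh(z)|\leq C\rho\|h\||z|^{l-1}$, so that $\|Eh\|_Y\leq C\rho\|h\|$. Fix $\rho$ so small that $KE$ has norm at most $1/2$ on $X$ for every $j\leq p$. Then the equation $w=KEh+KEw$ has a unique solution in $X$. It is linear in $h$ and satisfies $\|w\|_X\leq C\|h\|$.

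The function $h+w$ solves $\Delta v=Ev$. The Sobolev embedding of $W^{2,d}$ into the continuous functions gives $|w(z)|\leq C\|h\||z|^\gamma$. If $q=0$ and $h=1$, then $w=0$. Returning to the original coordinates defines $V_x$ and proves (i).

\medskip
(ii) We use the iteration method of Campanato and Caffarelli; see \cite{Caffarelli}. Suppose that $|u|\leq1$ on $B(x,r)$. Let $\tilde u$ solve the frozen equation $\sum_{k,l}A_{kl}(x)\partial_k\partial_l\tilde u=0$ on $B(x,r/2)$, with boundary values $u$.

Rescale $B(x,r)$ to the unit ball. The coefficients of the two equations, written in nondivergence form, then differ by $O(r)$. The interior $W^{2,d}$ estimate and the Alexandrov maximum principle \cite[Theorems 9.11 and 9.1]{GT} give $|u-\tilde u|\leq Cr$.

Let $h=\sum_{j\leq p}h_j$ be the Taylor polynomial of $\tilde u(x+\cdot)$ of degree $p$. It is $x$-harmonic, and $\|h_j\|\leq Cr^{-j}$. By (i), for $\theta\leq1/4$,
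\[
\|u-V_xh\|_{B(x,\theta r)}\leq C\big(\theta^{p+1}+r^{1/2}\big).
\]
Choose $\theta$, and then $r_0$, so that the right side is at most $\theta^{p+1/2}$ whenever $r\leq r_0$.

The function $u-V_xh$ is again a solution, so this step can be repeated. We obtain $x$-harmonic polynomials $h^{(0)},h^{(1)},\dots$ of degree at most $p$ with
\[
\Big\|u-\sum_{i<k}V_xh^{(i)}\Big\|_{B(x,\theta^kr)}\leq\theta^{k(p+1/2)},\qquad\|h_j^{(k)}\|\leq C\,\theta^{k(p+1/2-j)}\,r^{-j}.
\]
Put $T^j_xu=\sum_kh_j^{(k)}$. The series converges geometrically, and $\|T_x^ju\|\leq Cr^{-j}$. By (i), the tail $\sum_{i\geq k}V_xh^{(i)}$ is at most $C\theta^{k(p+1/2)}$ on $B(x,\theta^kr)$. This proves the remainder estimate for $l=p$. For $l<p$ the omitted terms are at most $C(|z|/r)^{l+1}$, so the estimate holds in that case too. \hfill$\square$

\paragraph{PROOF OF LEMMA~\ref{lem:hermite}}
After a linear change of variables we may assume that $A(y)$ is the identity. Let
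\[
\mathcal Z=\{\zeta\in\C^d\setminus\{0\}:\zeta\cdot\zeta=0\}.
\]
The powers $(\zeta\cdot z)^j$ with $\zeta\in\mathcal Z$ span $\Hcal^j_y$. Indeed, a homogeneous polynomial of degree $j$ that is orthogonal to all of them in the Fischer inner product vanishes on $\mathcal Z$. It is then divisible by $z\cdot z$, and so is orthogonal to $\Hcal_y^j$.

Call $\zeta\in\mathcal Z$ \emph{separating} if the numbers $\zeta\cdot z_1,\dots,\zeta\cdot z_k$ are distinct. If $d=2$, every $\zeta\in\mathcal Z$ is separating, because its real and imaginary parts span $\R^2$. If $d\geq3$, the quadric $\zeta\cdot\zeta=0$ is irreducible and lies in no hyperplane, so separating vectors are dense in it. In both cases the powers $(\zeta\cdot z)^j$ with $\zeta$ separating still span $\Hcal^j_y$.

By linearity, we may therefore assume that one datum is $h_{ij}=(\zeta\cdot z)^j$ with $\zeta$ separating, and that all other data vanish. Hermite interpolation in one complex variable gives a polynomial $Q$ of degree less than $m$ with two properties:
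\begin{itemize}
\item $Q(t)-\frac{d^\kappa}{dt^\kappa}(t-\zeta\cdot z_i)^j$ vanishes to order $m_i$ at $t=\zeta\cdot z_i$;
\item $Q$ vanishes to order $m_{i'}$ at $t=\zeta\cdot z_{i'}$ for every $i'\neq i$.
\end{itemize}
Take $P(z)=Q(\zeta\cdot z)$ if $\kappa=0$, and $P(z)=\int_0^{\zeta\cdot z}Q(t)\,dt$ if $\kappa=1$. Then $P$ is harmonic, its homogeneous parts have degrees between $\kappa$ and $\kappa+m-1$, and it has the required expansions at $z_1,\dots,z_k$. \hfill$\square$

\end{document}
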